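\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\edge}{{\scriptstyle\mid}}
\newcommand{\grad}{\nabla}
\renewcommand{\div}{\grad\cdot}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Optimal error estimates for the implicit upwind scheme]{Optimal error estimates for the implicit upwind finite volume scheme with rough coefficients}
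\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rates of convergence of the implicit upwind scheme for the continuity equation on unstructured meshes of size $h$. For possibly unbounded velocity fields in $L^1(W^{1,p})$ and data in $L^q$, with arbitrary $1<p<\infty$ and $1<q\le\infty$, we bound the error in a transport distance with cost $\log^\alpha$, where $\alpha=p(1-1/q)$. The case $\alpha=1$ contains a theorem of Schlichting and Seis. For slightly regular data we obtain the strong rate $|\log h|^{-p}$. Both results are optimal. We also show that the estimate of Schlichting and Seis fails at both endpoints of its range. For Lipschitz fields and integrable data the sharp rate is $\sqrt{h|\log h|}$. In particular, the maximum norm error for Lipschitz data need not be $\mathcal O(\sqrt h)$, even for a constant velocity in three dimensions.
\end{abstract}

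\maketitle

\section{Introduction}

A substance that is carried along by a flow, and is created or destroyed only by prescribed sources, has a density that obeys the continuity equation. The equation is thus a building block of many models in fluid mechanics, kinetic theory and population dynamics. The velocity fields produced by these models are seldom Lipschitz. We ask how accurately the upwind scheme, the simplest numerical method for the equation, can follow such a field.

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outer normal $\nu$. We consider
\begin{equation}\label{pde}
\partial_t\rho+\div(u\rho)=f\quad\text{in }(0,T)\times\Omega,\qquad \rho(0,\cdot)=\rho^0,
\end{equation}
with data $\rho^0\in L^q$ and $f\in L^1(L^q)$, and with a velocity field in the class of DiPerna and Lions \cite{DPL},
\begin{equation}\label{vel}
u\in L^1(W^{1,p}),\qquad (\div u)^-\in L^1(L^\infty),\qquad u\cdot\nu=0\ \text{ on }\partial\Omega.
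\end{equation}
Here $L^1(L^q)$ stands for $L^1((0,T);L^q(\Omega))$, and similarly for other spaces. We write $q'$ for the exponent conjugate to $q$.

For Lipschitz fields, the upwind scheme on an unstructured mesh of size $h$ converges like $\sqrt h$, in $L^1$ for $BV$ data \cite{MV,DL,AB} and in $L^2$ for $H^1$ data \cite{Mer}. In the maximum norm, Merlet \cite{Mer} and Delarue and Lagouti\`ere \cite{DL} obtained every order below $1/2$ for Lipschitz data. The latter authors point out that the exact order is unknown. For Sobolev fields, Walkington \cite{Wal} and Boyer \cite{Boy} proved strong convergence without a rate. Rates in weak metrics were first found on Cartesian meshes, in \cite{DLV} for one-sided Lipschitz fields and in \cite{SS17} for Sobolev fields.

The reference result on unstructured meshes, and our starting point, is due to Schlichting and Seis \cite{SS}. They assume that $1<p<\infty$ and $q=p'$, that $u$ is bounded, that $f\in L^\infty(W^{-1,1})$, and that the mesh is quasi-uniform. For the solution $\rho_{\delta,h}$ of the implicit scheme with time step $\delta$ they prove
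\begin{equation}\label{ss}
D_r(\rho(t),\rho_{\delta,h}(t))\lesssim 1+\frac{\sqrt h+\sqrt\delta}{r},
\end{equation}
where $D_r$ is the Kantorovich--Rubinstein distance with cost $\log(1+|x-y|/r)$. This was carried over to advection-diffusion equations in \cite{NS}, and Cortopassi \cite{Cor} proved bounds of the same type for a different, Lagrangian method. In the strong topology there are quantitative compactness estimates, by Ben Belgacem and Jabin \cite{BJ} on Cartesian meshes and by Jabin and Zhou \cite{JZ} on meshes with a periodic pattern.

In this paper we remove the relation between $p$ and $q$, the extra hypotheses on $u$ and $f$, and the quasi-uniformity, and we find the optimal power of the logarithm in the cost. We also prove the optimal strong rate without any periodicity of the mesh. It is then natural to ask whether \eqref{ss} extends to the endpoints $(p,q)=(1,\infty)$ and $(\infty,1)$. We show that it extends to neither. At the second endpoint we find the sharp substitute, in which $\sqrt h$ becomes $\sqrt{h|\log h|}$. By duality this is also the exact order of the implicit scheme in the maximum norm.

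All upper bounds come from one estimate, Proposition~\ref{P:defect}. It says that the Markov chain behind the scheme solves the characteristic equation up to a small defect, on every shape regular mesh. The probabilistic reading of the scheme, with its use of face barycenters and of time reversal, is due to Delarue and Lagouti\`ere \cite{DL}. Its adaptation to rough fields on unstructured meshes was left open in \cite{SS17,SS}. We achieve it by a decomposition into forward and backward martingales in the spirit of Lyons and Zheng \cite{LZ}, and we control the remaining drift by entropy dissipation, as Nash \cite{Nash} did for diffusions. The comparison with the exact flow follows Crippa and De Lellis \cite{CDL}.

The lower bounds for $p<\infty$ use the mixing flows of Alberti, Crippa and Mazzucato \cite{ACM1,ACM2}, rescaled in the manner of \cite{ACM2,BN}, and the recent counterexample to Bressan's conjecture by Bou-Rabee and Cooperman \cite{BC}. The meshes for $p=\infty$ are inspired by the random walks of Barlow and Perkins \cite{BP}, which travel a distance $\sqrt{n\log n}$ in $n$ steps.

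\emph{Outline.} We define the scheme in Section~\ref{S:def} and state the results in Section~\ref{S:res}. Section~\ref{S:KR} recalls transport distances and flows. Section~\ref{S:prop} constructs the random characteristics and estimates their defect. The upper bounds are proved in Section~\ref{S:err} and the lower bounds in Section~\ref{S:low}. An appendix contains a lemma on Markov chains.

\section{The scheme: I. Definition}\label{S:def}

A mesh is a finite partition of $\Omega$, up to a null set, into cells. Each cell is a Lipschitz domain obtained by intersecting $\Omega$ with a polyhedron. We write $K\sim L$ if the common boundary $K\edge L$ of two cells has positive area. It is assumed to be flat, with constant unit normal $\nu_{KL}$ pointing from $K$ to $L$. Let $h_K:=\diam K$ and $h:=\max_Kh_K\le1/2$. We denote by $\psi_K$ the average of a function $\psi$ over $K$, and by $\psi_h$ the function that equals $\psi_K$ on each $K$.

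All meshes are \emph{shape regular}: for a fixed constant $C_0$ and all $K$ and $\psi$,
\begin{equation}\label{mesh}
\begin{aligned}
\|\psi\|_{L^1(\partial K)}&\le C_0\big(\|\grad\psi\|_{L^1(K)}+h_K^{-1}\|\psi\|_{L^1(K)}\big),\\
\|\psi-\psi_K\|_{L^1(K)}&\le C_0h_K\|\grad\psi\|_{L^1(K)}.
\end{aligned}
\end{equation}
In particular $|\partial K|\le C_0|K|/h_K$, and the isoperimetric inequality gives $|K|\gtrsim h_K^d$. We call the mesh \emph{quasi-uniform} if moreover $h\le C_0h_K$ for all $K$. This is the setting of \cite{SS}.

Let $0=t^0<\dots<t^N=T$, $I_n:=(t^n,t^{n+1}]$ and $\delta:=\max_n|I_n|$. The flux from $K$ to $L$ during $I_n$ is
\[
F^n_{KL}:=\Big(\int_{I_n}\int_{K\edge L}u\cdot\nu_{KL}\Big)^+ .
\]
The implicit upwind scheme starts from the cell averages $\rho^0_K$ and reads
\begin{equation}\label{scheme}
|K|(\rho_K^{n+1}-\rho_K^n)+\sum_{L\sim K}\big(F^n_{KL}\rho_K^{n+1}-F^n_{LK}\rho_L^{n+1}\big)=\int_{I_n}\int_Kf .
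\end{equation}
We write $\rho^n_h$ for the function with values $\rho^n_K$. Set
\[
\lambda^n_K:=\frac1{|K|}\int_{I_n}\int_K\div u=\frac1{|K|}\sum_{L\sim K}(F^n_{KL}-F^n_{LK}).
\]
For $f=0$, the scheme then takes the form
\begin{equation}\label{scheme2}
|K|(\rho_K^{n+1}-\rho_K^n)+\sum_{L\sim K}F^n_{LK}(\rho_K^{n+1}-\rho_L^{n+1})+|K|\lambda^n_K\rho_K^{n+1}=0.
\end{equation}
For $p<\infty$ we use the condition
\begin{equation}\label{step}
\int_{I_n}\|(\div u)^-\|_{L^\infty}\,dt\le\frac12\qquad\text{for all }n,
\end{equation}
which holds as soon as $\delta$ is small.

\section{Main results}\label{S:res}

By $\rho$ we mean the Lagrangian solution \eqref{lagr} of \eqref{pde}. For $q=p'$ it is the distributional solution studied in \cite{SS}. We measure the error by the Wasserstein distance $W_1$ and by a distance $D_{r,\alpha}$ whose cost grows like $\log^\alpha(1+|x-y|/r)$. Both are defined in Section~\ref{S:KR}, and $D_{r,1}=D_r$. Implicit constants depend only on $\Omega$, $C_0$, the exponents, and upper bounds for the norms named in the hypotheses.

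Fix $\beta\in(1,2]$ and put
\[
U_n(x):=\int_{I_n}|u(t,x)|\,dt,\qquad \eps:=\sqrt h+\Big(\sum_n\|U_n\|_{L^\beta}^\beta\Big)^{1/\beta}.
\]
H\"older's inequality gives $\eps\le\sqrt h+\delta^{1-1/\beta}\|u\|_{L^\beta(L^\beta)}$. Thus $\eps\lesssim\sqrt h+\sqrt\delta$ for square integrable $u$ and $\beta=2$. Under \eqref{vel} alone, the choice $\beta=\min\{p,2\}$ ensures that $\eps\to0$ as $h,\delta\to0$. We abbreviate $\cN_q:=\|\rho^0\|_{L^q}+\|f\|_{L^1(L^q)}$.

\begin{theorem}\label{T1}
Let $1<p<\infty$, $1<q\le\infty$ and $\alpha:=p(1-1/q)$. Assume \eqref{vel}, \eqref{mesh} and \eqref{step}. Then for all $n$ and all $r>0$,
\begin{equation}\label{main}
D_{r,\alpha}(\rho(t^n),\rho^n_h)\lesssim\Big(1+\log^\alpha\Big(1+\frac\eps r\Big)\Big)\cN_q .
\end{equation}
In particular, if $\eps\le1/2$, then $W_1(\rho(t^n),\rho_h^n)\lesssim|\log\eps|^{-\alpha}\cN_q$.
\end{theorem}

For $q=p'$ this gives \eqref{ss} at the grid times. The other times follow under the hypotheses of \cite{SS}, since these yield $D_r(\rho(t),\rho(t^n))\lesssim\delta/r$ for $t\in I_n$, see \cite[Section 6.1]{SS}. For bounded data and $\delta\le h$, estimate \eqref{ss} gives the rate $|\log h|^{-1}$ in $W_1$, whereas Theorem~\ref{T1} gives $|\log h|^{-p}$.

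A strong rate requires some compactness of the datum and of the divergence. We impose it in the same form as \cite{JZ}.

\begin{theorem}\label{T2}
Let $1<p<\infty$, $0<\gamma<1$ and $f=0$. Assume \eqref{vel}, \eqref{mesh} and
\[
\rho^0\in L^\infty\cap W^{\gamma,1},\qquad \div u\in L^1(L^\infty\cap W^{\gamma,1}).
\]
Set $\lambda:=\max_n\int_{I_n}\|\div u\|_{L^\infty}\,dt$. If $\eps,\lambda\le1/2$, then for all $n$,
\[
\|\rho(t^n)-\rho_h^n\|_{L^1}\lesssim|\log\eps|^{-p}+\lambda .
\]
\end{theorem}

The term $\lambda$ is of order $\delta$ if the divergence is bounded. We turn to Lipschitz fields, for which we put $\tau:=(\sum_n\|U_n\|_{L^\infty}^2)^{1/2}\le\sqrt\delta\,\|u\|_{L^2(L^\infty)}$.

\begin{theorem}\label{T3}
Assume \eqref{vel} with $p=\infty$, and let the mesh be quasi-uniform. Then for all $n$ and all $1\le q\le\infty$, with a constant independent of $q$,
\[
W_1(\rho(t^n),\rho_h^n)\lesssim\Big(\sqrt{h\min\{q',|\log h|\}}+\tau\Big)\cN_q .
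\]
If $\div u=0$ and $f=0$, then also
\[
\|\rho(t^n)-\rho_h^n\|_{L^\infty}\lesssim\big(\sqrt{h|\log h|}+\tau\big)\Lip(\rho^0).
\]
\end{theorem}

In the next two theorems $d\ge2$, $\Omega=(-4,4)^d$, $T=1$ and $f=0$. The meshes are quasi-uniform with small $h$. The velocity fields are divergence-free and compactly supported. Unless stated otherwise, the fields and the data may depend on the discretization.

\begin{theorem}\label{T4}
Let $1<p<\infty$, $1\le q\le\infty$ and $\alpha=p(1-1/q)$.
\begin{enumerate}[(i)]
\item For every mesh there are $u$ and $\rho^0$ with $\|u\|_{L^\infty(W^{1,p})}+\|\rho^0\|_{L^q}\lesssim1$ such that $W_1(\rho(1),\rho_h^N)\gtrsim|\log h|^{-\alpha}$ for every time grid.
\item For every mesh there are $u$ and $\rho^0$ with $\|u\|_{L^\infty(W^{1,p})}+\|\rho^0\|_{L^\infty\cap BV}\lesssim1$ such that $\|\rho(1)-\rho_h^N\|_{L^1}\gtrsim|\log h|^{-p}$ for every time grid.
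\item For a fixed smooth field $u$, Cartesian meshes and small uniform time steps, there is $\rho^0$ with $|\rho^0|\le1$ such that $D_r(\rho(1),\rho_h^N)\gtrsim\log(1+(\sqrt h+\sqrt\delta)/r)$ for all $r>0$.
\end{enumerate}
\end{theorem}

Take $\delta\le h$ in (i) and (ii), so that $|\log\eps|\sim|\log h|$. It follows that the exponents in Theorems~\ref{T1} and~\ref{T2} cannot be raised, and that no uniform rate exists for $q=1$ and $p<\infty$. Part (iii) shows that the scale $\sqrt h+\sqrt\delta$ cannot be lowered, as was expected in \cite{SS}.

\begin{theorem}\label{T5}
\begin{enumerate}[(i)]
\item For every mesh there are $u$ and $\rho^0$ with $\|u\|_{L^1(W^{1,1})}+\|\rho^0\|_{L^\infty}\lesssim1$ such that $D_{\sqrt h}(\rho(1),\rho_h^N)\gtrsim\log|\log h|$ for every time grid.
\item There is a sequence of meshes of rectangular boxes, with $h\to0$ and fixed $C_0$, with the following property. For each mesh and every sufficiently fine uniform time grid, there are $u$ with $\|u\|_{L^\infty(W^{1,\infty})}\lesssim1$ and a probability density $\rho^0$ such that
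\[
W_1(\rho(1),\rho_h^N)\gtrsim\sqrt{h|\log h|},\qquad D_{\sqrt h}(\rho(1),\rho_h^N)\gtrsim\log|\log h| .
\]
Likewise there are such a field and a $1$-Lipschitz datum for which
\[
\|\rho(1)-\rho_h^N\|_{L^\infty}\gtrsim\sqrt{h|\log h|}.
\]
If $d\ge3$, the fields are fixed, smooth, autonomous, and constant on $[-3,3]^d$.
\end{enumerate}
\end{theorem}

So \eqref{ss}, with a constant depending only on the norms, fails at both endpoints, and the logarithm in Theorem~\ref{T3} is necessary for every $d\ge2$. The example for $d\ge3$ also applies to the explicit scheme on $\R^d$ with constant velocity, see the remark after its proof. Hence the maximum norm estimates of \cite{Mer,DL} cannot be improved to $\mathcal O(\sqrt h)$.

We do not determine the exact rate for $p=1$. It is tied to the optimal mixing rate of $BV$ fields, for which the known bounds \cite{BC,HS} are far apart. Nor do we know whether the logarithm is needed for autonomous fields in the plane.

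\section{Transport distances with logarithmic cost and Lagrangian flows}\label{S:KR}

For $\alpha>0$ let $z_\alpha:=e^{(\alpha-1)^+}$ and
\[
c_\alpha(z):=\log^\alpha(z_\alpha+z)-\log^\alpha z_\alpha,\qquad z\ge0 .
\]
The shift $z_\alpha$ makes $c_\alpha$ concave, and $c_1(z)=\log(1+z)$. For functions $\rho_1,\rho_2$ with the same integral, $D_{r,\alpha}(\rho_1,\rho_2)$ is the least cost of transporting $(\rho_1-\rho_2)^+$ to $(\rho_1-\rho_2)^-$ at the price $c_\alpha(|x-y|/r)$ per unit mass. This price is a metric, so the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil} gives
\begin{equation}\label{dual}
D_{r,\alpha}(\rho_1,\rho_2)=\sup\Big\{\io\zeta(\rho_1-\rho_2):\ |\zeta(x)-\zeta(y)|\le c_\alpha(|x-y|/r)\Big\}.
\end{equation}
The distance $W_1$ is defined in the same way with the price $|x-y|$. Concavity yields
\begin{equation}\label{w1}
W_1\le\frac{\diam\Omega}{c_\alpha(\diam\Omega/r)}\,D_{r,\alpha}.
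\end{equation}
It also yields $\min\{1,z/a\}\log(1+a/r)\le\log(1+z/r)$. Hence, if $|\zeta|\le1$ and $\Lip(\zeta)\le1/a$,
\begin{equation}\label{test}
D_r(\rho_1,\rho_2)\ge\frac12\log\Big(1+\frac ar\Big)\io\zeta(\rho_1-\rho_2),\qquad W_1(\rho_1,\rho_2)\ge a\io\zeta(\rho_1-\rho_2).
\end{equation}

We next recall the flow. By \eqref{vel}, the extension of $u$ by zero lies in $L^1(BV(\R^d))$ and has divergence $\one_\Omega\div u$. It therefore has a unique regular Lagrangian flow $\Phi_{t,s}$, $s\le t$, see \cite{DPL,Amb,AC}. For a.e.\ $x\in\Omega$, the map $t\mapsto\Phi_{t,s}(x)$ is an integral curve of $u$ in $\overline\Omega$ that starts from $x$ at time $s$. Moreover,
\[
(\Phi_{t,s})_\#dx\le\Lambda\,dx,\qquad\Lambda:=\exp\|(\div u)^-\|_{L^1(L^\infty)}.
\]
The Lagrangian solution is
\begin{equation}\label{lagr}
\rho(t)=(\Phi_{t,0})_\#\rho^0+\int_0^t(\Phi_{t,s})_\#f(s)\,ds .
\end{equation}
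If $\div u\in L^1(L^\infty)$, then the flow maps are invertible a.e.\ and their inverses have bounded compression too. In this case, for $f=0$,
\begin{equation}\label{jac}
\rho(t,\Phi_{t,0}(x))=\rho^0(x)\exp\Big(-\int_0^t\div u(s,\Phi_{s,0}(x))\,ds\Big).
\end{equation}

Finally, for $1<p\le\infty$ there is a function $g\ge0$ such that
\begin{equation}\label{lusin}
|u(t,x)-u(t,y)|\le(g(t,x)+g(t,y))|x-y|,\qquad\|g(t)\|_{L^p}\lesssim\|u(t)\|_{W^{1,p}}.
\end{equation}
One takes a multiple of the maximal function of the gradient of a Sobolev extension of $u$, and sets $g=\infty$ on a null set, see \cite[Appendix A]{CDL}.

\section{The scheme: II. Estimates and random characteristics}\label{S:prop}

\subsection{Stability, entropy and consistency}

\begin{lemma}\label{L:stab}
The scheme has a unique solution. For $f=0$ it preserves mass and nonnegativity, and so it contracts the $L^1$ norm. If in addition \eqref{step} holds, then $\|\rho_h^n\|_{L^\infty}\le\Lambda^2\|\rho^0_h\|_{L^\infty}$.
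\end{lemma}

\begin{proof}
The matrix acting on $\rho^{n+1}$ in \eqref{scheme} has nonpositive off-diagonal entries, and its column $K$ sums to $|K|>0$. Thus it has a nonnegative inverse, and mass is preserved. In a cell where a nonnegative solution $\rho_h^{n+1}$ is maximal, \eqref{scheme2} gives $(1+\lambda_K^n)\rho_K^{n+1}\le\rho_K^n$. We conclude using $(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$.
\end{proof}

In the rest of this section, $\sigma^0$ is a piecewise constant probability density and $\sigma^n$ is the corresponding solution of the scheme with $f=0$. We set
\[
\cH:=\io\sigma^0\log(|\Omega|\sigma^0)+\log\Lambda .
\]

\begin{lemma}[Entropy estimate]\label{L:ent}
We have
\[
\sum_n\sum_K\sum_{L\sim K}F^n_{LK}\Big(\sqrt{\sigma_K^{n+1}}-\sqrt{\sigma_L^{n+1}}\Big)^2\le\cH .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\sigma^0>0$, and then all $\sigma^n$ are positive. For $H(a):=a\log a-a$ we have
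\[
(a-b)\log a\ge H(a)-H(b)+(\sqrt a-\sqrt b)^2 .
\]
Multiply \eqref{scheme2} by $\log\sigma_K^{n+1}$, sum over $K$, and use this inequality in the first two terms. Since
\[
\sum_K\sum_{L\sim K}F^n_{LK}\big(H(\sigma^{n+1}_K)-H(\sigma^{n+1}_L)\big)=-\sum_K|K|\lambda_K^nH(\sigma_K^{n+1}),
\]
the $n$-th term of the sum in the lemma is at most
\[
\io H(\sigma^n)-\io H(\sigma^{n+1})-\sum_K|K|\lambda^n_K\sigma_K^{n+1}.
\]
Now sum over $n$. The last terms contribute at most $\log\Lambda$, and $\io\sigma^N\log(|\Omega|\sigma^N)\ge0$ by Jensen's inequality.
\end{proof}

Let $x_K$ and $x_{KL}$ be the barycenters of $K$ and $K\edge L$, and let $b^n_K:=\int_{I_n}u(t)_K\,dt$.

\begin{lemma}[Consistency]\label{L:cons}
For all $n$ and $K$,
\begin{align}
\sum_{L\sim K}(F^n_{KL}+F^n_{LK})&\lesssim\int_{I_n}\int_K\big(h_K^{-1}|u|+|\grad u|\big),\label{flux}\\
\Big|\sum_{L\sim K}(F^n_{KL}-F^n_{LK})(x_{KL}-x_K)-|K|b_K^n\Big|&\lesssim h_K\int_{I_n}\int_K|\grad u| .\label{cons}
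\end{align}
\end{lemma}

\begin{proof}
The first bound is the trace estimate in \eqref{mesh}. For the second, fix a time. Gauss' theorem and the boundary condition give
\begin{align*}
\int_Ku+\int_K(x-x_K)\div u
={}&\sum_{L\sim K}(x_{KL}-x_K)\int_{K\edge L}u\cdot\nu_{KL}\\
&+\sum_{L\sim K}\int_{K\edge L}(x-x_{KL})\,(u-u_K)\cdot\nu_{KL}.
\end{align*}
We were free to insert $u_K$ because $\nu_{KL}$ is constant and $x_{KL}$ is the barycenter of the face. By \eqref{mesh}, $\|u-u_K\|_{L^1(\partial K)}\lesssim\|\grad u\|_{L^1(K)}$. Integration over $I_n$ yields \eqref{cons}.
\end{proof}

\subsection{Random characteristics}

We form a directed network with vertices $(n,K)$, $0\le n<N$, and two kinds of weighted edges.
\begin{itemize}
\item For $L\sim K$, a \emph{spatial} edge leads from $(n,K)$ to $(n,L)$. Its weight is $J=F^n_{KL}\sigma^{n+1}_K$.
\item For $0\le n\le N$, a \emph{temporal} edge $[n,K]$ leads from $(n-1,K)$ to $(n,K)$. Its weight is $J=|K|\sigma_K^n$. The edges $[0,K]$ have no tail and the edges $[N,K]$ have no head.
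\end{itemize}
Let $W_K^n:=|K|+\sum_{L\sim K}F^n_{KL}$. The scheme says that at each vertex $v=(n,K)$ the incoming and the outgoing weights have the same sum, namely $G(v):=W^n_K\sigma_K^{n+1}$.

A random walk enters the network through $[0,K]$ with probability $|K|\sigma_K^0$. From $(n,K)$ it moves to $(n,L)$ with probability $F^n_{KL}/W^n_K$, and it takes the edge $[n+1,K]$ with probability $|K|/W^n_K$. These transition probabilities do not depend on $\sigma^0$. The walk has finite mean length and uses exactly one temporal edge $[n,K_n]$ for each $n$.

If $\tilde G(v)$ is the mean number of visits to $v$, then
\[
\tilde G(n,K)=\Prob(K_n=K)+\sum_{L\sim K}F^n_{LK}\frac{\tilde G(n,L)}{W^n_L},\qquad
\Prob(K_{n+1}=K)=|K|\frac{\tilde G(n,K)}{W_K^n}.
\]
So $\tilde G/W$ solves the scheme, and $\tilde G=G$ by uniqueness. Thus each edge $e$ is crossed $J(e)$ times on average. Vertices with $G=0$ are never visited and may be deleted.

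The path $e_0,v_1,e_1,\dots,v_m,e_m$ has probability
\[
\prod_{j=0}^mJ(e_j)\Big/\prod_{j=1}^mG(v_j).
\]
This expression is symmetric under reversal of the path. \emph{Read backwards, the walk is therefore again a Markov chain. It leaves a vertex $v$ along an incoming edge $e$ with probability $J(e)/G(v)$.}

Given the walk, choose independent points $X_0,\dots,X_N$, with $X_n$ uniformly distributed in $K_n$. Then $X_n$ has density $\sigma^n$. For $\sigma^0=1/|\Omega|$ and $f=0$, linearity gives
\begin{equation}\label{rep}
\io\zeta\rho_h^n=|\Omega|\,\E\big[\rho^0(X_0)\zeta(X_n)\big].
\end{equation}
Set $X(0):=X_0$ and $X(t):=X_{n+1}$ for $t\in I_n$. The \emph{defect} of this random characteristic is
\[
\cR:=\sup_{0\le t\le T}|R(t)|,\qquad R(t):=X(t)-X_0-\int_0^tu(s,X(s))\,ds .
\]

\begin{proposition}\label{P:defect}
Assume \eqref{mesh} and \eqref{vel} with $p=1$. Then
\[
\E\cR\lesssim h(1+\cB)+\sqrt{(1+\cH)\cA}+\cC,
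\]
with a constant depending only on $d$ and $C_0$, where
\begin{gather*}
\cA:=\sum_n\sum_Kh_K^2\sum_{L\sim K}(F^n_{KL}+F^n_{LK})(\sigma_K^{n+1}+\sigma_L^{n+1}),\\
\cB:=\sum_n\int_{I_n}\io\sigma^{n+1}|\grad u|,\qquad
\cC:=\Big(\sum_n\io\sigma^{n+1}U_n^\beta\Big)^{1/\beta}.
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1. Forward and backward martingales.} Let a vector $\phi(v,e)$ be given for each vertex $v$ and each outgoing edge $e$, and let
\[
\bar\phi(v):=\frac1{G(v)}\sum_eJ(e)\phi(v,e).
\]
The sums $M_i:=\sum_{j\le i}(\phi(v_j,e_j)-\bar\phi(v_j))$, frozen at the end of the walk, form a martingale. Davis' inequality \cite{Dav} states that $\E\max_i|M_i|\lesssim\E(\sum_i|M_i-M_{i-1}|^2)^{1/2}$. We bound the $\ell^2$ norm by the $\ell^\theta$ norm, where $1\le\theta\le2$, and apply Jensen's inequality to obtain
\begin{equation}\label{mart}
\E\max_i\Big|\sum_{j\le i}\big(\phi(v_j,e_j)-\bar\phi(v_j)\big)\Big|\lesssim\Big(\sum_{v,e}J(e)|\phi(v,e)|^\theta\Big)^{1/\theta}.
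\end{equation}
The same bound holds for a function $\psi(v,e)$ of incoming edges, with $\psi(v_j,e_{j-1})$ in place of $\phi(v_j,e_j)$. Indeed, each partial sum is then the difference of two values of a martingale of the reversed walk.

\emph{Step 2. Decomposition.} Attach the point $x_e:=x_{KL}$ to a spatial edge between $K$ and $L$, and the point $x_e:=x_K$ to a temporal edge $[n,K]$. At $v=(n,K)$, let $\phi(v,e):=x_e-x_K$ for outgoing edges and $\psi(v,e):=x_e-x_K$ for incoming edges. Both are bounded by $h_K$ and vanish on temporal edges. Let $\chi(v,e):=b^n_K$ for the outgoing temporal edge, and $\chi(v,e):=0$ for the other outgoing edges. If $e_i=[n,K_n]$, telescoping gives
\[
R_n:=x_{K_n}-x_{K_0}-\sum_{k<n}b^k_{K_{k+1}}=\sum_{j\le i}\big(\phi(v_j,e_j)-\psi(v_j,e_{j-1})-\chi(v_j,e_j)\big).
\]
We apply \eqref{mart} to $\phi$ and $\psi$ with $\theta=2$, and to $\chi$ with $\theta=\beta$. This yields
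\[
\E\max_n|R_n|\lesssim\sqrt\cA+\cC+\sum_vG(v)\,|\bar\phi-\bar\psi-\bar\chi|(v).
\]

\emph{Step 3. The drift.} At $v=(n,K)$ we have
\begin{align*}
G(v)(\bar\phi-\bar\psi-\bar\chi)(v)={}&\sigma_K^{n+1}\Big(\sum_{L\sim K}(F^n_{KL}-F^n_{LK})(x_{KL}-x_K)-|K|b^n_K\Big)\\
&+\sum_{L\sim K}F^n_{LK}(\sigma_K^{n+1}-\sigma_L^{n+1})(x_{KL}-x_K).
\end{align*}
By \eqref{cons}, the first line contributes at most a multiple of $h\cB$ to the sum over $v$. In the second line we use $|a-b|\le|\sqrt a-\sqrt b|\sqrt{2(a+b)}$. By the Cauchy--Schwarz inequality and Lemma~\ref{L:ent}, this line contributes at most $\sqrt{2\cH\cA}$.

\emph{Step 4. Conclusion.} For $t\in I_{n-1}$,
\[
|R(t)|\le|R_n|+2h+\sum_k\int_{I_k}\big|u(s,X_{k+1})-u(s)_{K_{k+1}}\big|\,ds+\max_kU_k(X_{k+1}).
\]
By the Poincar\'e estimate in \eqref{mesh}, the third term has mean at most $C_0h\cB$. The last term is bounded by $(\sum_kU_k(X_{k+1})^\beta)^{1/\beta}$, whose mean is at most $\cC$.
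\end{proof}

\section{Error estimates and proofs of Theorems~\ref{T1}--\ref{T3}}\label{S:err}

\subsection{Comparison with exact characteristics}

Fix $n\ge1$. Let $Y$ be a random integral curve of $u$ on $[s,t^n]$, of one of two kinds:
\begin{enumerate}[(a)]
\item $0\le s\le t^1$ and $Y(s)=X_0$, or
\item $s=0$ and $Y(t^n)=X_n$.
\end{enumerate}
With $g$ from \eqref{lusin}, put
\[
\Gamma:=\int_s^{t^n}\big(g(t,X(t))+g(t,Y(t))\big)\,dt .
\]

\begin{lemma}\label{L:gron}
If $\Gamma<\infty$, then $|X(t)-Y(t)|\le3\cR e^\Gamma$ for all $t\in[s,t^n]$.
\end{lemma}

\begin{proof}
In case (a),
\[
X(t)-Y(t)=R(t)+\int_0^su(t',X_1)\,dt'+\int_s^t\big(u(t',X(t'))-u(t',Y(t'))\big)\,dt'.
\]
The middle term vanishes if $s=0$ and equals $R(0+)-R(s)$ otherwise. In case (b),
\[
X(t)-Y(t)=R(t)-R(t^n)-\int_t^{t^n}\big(u(t',X(t'))-u(t',Y(t'))\big)\,dt'.
\]
In both cases the claim follows from \eqref{lusin} and Gronwall's lemma.
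\end{proof}

\begin{lemma}\label{L:mom}
Under the assumptions of Theorem~\ref{T1}, let $\sigma^0=1/|\Omega|$, and suppose that each $Y(t)$ has a density bounded by a constant. Then
\[
\E\log^p\Big(1+\frac{5\cR e^\Gamma}\eps\Big)\lesssim1 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{L:stab} gives $\sigma^n\lesssim1$. Hence $\cB\lesssim1$ and $\cC\lesssim\eps$, and \eqref{flux} gives $\cA\lesssim h$. Since $\cH=\log\Lambda$, Proposition~\ref{P:defect} shows that $\E\cR\lesssim\eps$. The density bounds, Minkowski's inequality and \eqref{lusin} yield $(\E\Gamma^p)^{1/p}\lesssim\|u\|_{L^1(W^{1,p})}$. It remains to note that
\[
\log^p(1+5\cR e^\Gamma/\eps)\le\big(\Gamma+\log(1+5\cR/\eps)\big)^p\lesssim\Gamma^p+1+\cR/\eps .\qedhere
\]
\end{proof}

\subsection{The proofs of the theorems}

Let $S_{n,k}\psi$ be the solution at step $n$ of the homogeneous scheme started from $\psi_h$ at step $k$. Then
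\[
\rho_h^n=S_{n,0}\rho^0+\sum_{k<n}\int_{I_k}S_{n,k}f(s)\,ds .
\]
Compare this with \eqref{lagr}. By the dual formulas for $D_{r,\alpha}$ and $W_1$, it suffices to bound the distance between $S_{n,k}\psi$ and $(\Phi_{t^n,s})_\#\psi$ in terms of $\|\psi\|_{L^q}$, uniformly in $k<n$ and $s\in[t^k,t^{k+1}]$. After moving the origin of time to $t^k$, we may take $k=0$. For $n=0$ the theorems follow at once from $|x-y|\le h$ inside each cell.

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\sigma^0=1/|\Omega|$ and $Y(t):=\Phi_{t,s}(X_0)$, which has density at most $\Lambda/|\Omega|$. Let $\zeta$ be admissible in \eqref{dual}. By \eqref{rep} and H\"older's inequality,
\begin{align*}
\io\zeta\big(S_{n,0}\psi-(\Phi_{t^n,s})_\#\psi\big)&=|\Omega|\,\E\big[\psi(X_0)\big(\zeta(X_n)-\zeta(Y(t^n))\big)\big]\\
&\lesssim\|\psi\|_{L^q}\Big(\E\,c_\alpha\big(|X_n-Y(t^n)|/r\big)^{q'}\Big)^{1/q'}.
\end{align*}
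We have $c_\alpha(z/r)\lesssim1+\log^\alpha(1+\eps/r)+\log^\alpha(1+z/\eps)$ and $\alpha q'=p$. So Lemmas~\ref{L:gron} and~\ref{L:mom} give \eqref{main}. The bound on $W_1$ follows from \eqref{w1} with $r=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\sigma^0=1/|\Omega|$ and $Y(t):=\Phi_{t,0}(\Phi_{t^n,0}^{-1}(X_n))$, which has bounded density. Put
\[
A_n:=\prod_{k<n}(1+\lambda^k_{K_k}),\qquad B:=\exp\int_0^{t^n}\div u(t,Y(t))\,dt .
\]
By \eqref{scheme2}, the $k$-th step of the scheme maps the density with values $1+\lambda_K^k$ to the constant $1$. By induction and the Markov property, $|\Omega|\,\E[A_n\phi(X_n)]=\io\phi$ for every integrable $\phi$. We apply this to $\phi=\zeta\rho(t^n)$ with $|\zeta|\le1$. By \eqref{jac}, $\rho(t^n,X_n)=\rho^0(Y(0))/B$. Comparison with \eqref{rep} gives
\begin{align*}
\|\rho(t^n)-\rho^n_h\|_{L^1}&\le|\Omega|\,\E\big|\rho^0(X_0)-\rho^0(Y(0))A_n/B\big|\\
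&\lesssim\E|\rho^0(X_0)-\rho^0(Y(0))|+\E|\log A_n-\log B| ,
\end{align*}
because $\rho^0$, $\log A_n$ and $\log B$ are bounded.

Next, $\log A_n=\sum_{k<n}\lambda^k_{K_k}+\mathcal O(\lambda)$. For $k<n$, the number $\lambda^k_{K_k}$ is the conditional mean of $\int_{I_k}\div u(t,X_k)\,dt$ given the walk and $X_n$. Therefore
\[
\E|\log A_n-\log B|\lesssim\lambda+\sum_{k<n}\int_{I_k}\E\big|\div u(t,X_k)-\div u(t,Y(t))\big|\,dt .
\]

For random points $Z,Z'\in\Omega$ with bounded densities and $0<a<1$, we claim that
\begin{equation}\label{two}
\E|\phi(Z)-\phi(Z')|\lesssim a^\gamma\|\phi\|_{W^{\gamma,1}}+\|\phi\|_{L^\infty}\Prob(|Z-Z'|>a).
\end{equation}
On the event $|Z-Z'|\le a$, average $|\phi(Z)-\phi(z)|+|\phi(z)-\phi(Z')|$ over $z\in B_a(Z)\cap\Omega$. This set lies in $B_{2a}(Z')$ and has measure at least a multiple of $a^d$. The event thus contributes at most a multiple of $a^{-d}\iint_{|x-z|\le2a}|\phi(x)-\phi(z)|$, which proves \eqref{two}.

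The jumps of $X$ are those of $R$, so $|X_{k+1}-X_k|\le2\cR$. By Lemma~\ref{L:gron}, $|X_k-Y(t)|\le5\cR e^\Gamma$ for $t\in[t^k,t^{k+1}]$. By Lemma~\ref{L:mom}, this bound exceeds $\sqrt\eps$ with probability at most a multiple of $|\log\eps|^{-p}$. We conclude by applying \eqref{two} with $a=\sqrt\eps$ to $\rho^0$ and to $\div u(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Now we take $\sigma^0:=|\psi|_h/\|\psi\|_{L^1}$, $\beta=2$ and $Y(t):=\Phi_{t,s}(X_0)$. Then $\Gamma\lesssim1$, $\cB\lesssim1$ and $\cC\le\tau$. Quasi-uniformity gives $|\partial K|\lesssim|K|/h$, whence
\[
\cA\le2h^2\sum_n\sum_K\sigma_K^{n+1}|\partial K|\int_{I_n}\|u\|_{L^\infty}\,dt\lesssim h .
\]
Let $\zeta$ be $1$-Lipschitz. Since $\Phi_{t^n,s}$ is Lipschitz, Lemma~\ref{L:gron} and Proposition~\ref{P:defect} give
\begin{align*}
\io\zeta\big(S_{n,0}\psi-(\Phi_{t^n,s})_\#\psi\big)
&=\sum_K\int_K\psi(x)\Big(\E[\zeta(X_n)\mid K_0=K]-\zeta(\Phi_{t^n,s}(x))\Big)dx\\
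&\lesssim\|\psi\|_{L^1}\big(h+\E|X_n-Y(t^n)|\big)\\
&\lesssim\|\psi\|_{L^1}\big(\sqrt{h(1+\cH)}+\tau\big).
\end{align*}
From $\sigma^0\lesssim h^{-d}$ we get $1+\cH\lesssim|\log h|$. If $q>1$, Jensen's inequality also gives
\[
\io\sigma^0\log(|\Omega|\sigma^0)\le q'\log y,\qquad y:=|\Omega|^{1/q'}\frac{\|\psi\|_{L^q}}{\|\psi\|_{L^1}}\ge1,
\]
so that $\sqrt{1+\cH}\lesssim\sqrt{q'}\,y$. This proves the first estimate.

If $\div u=0$, then $\sum_LF^n_{KL}=\sum_LF^n_{LK}$. The transpose of the matrix in \eqref{scheme} is then the matrix for $-u$. Let $\tilde\rho$ and $\tilde\rho_h$ be the exact and discrete solutions with datum $\psi\in L^1$, velocity $-u(t^n-t,x)$ and the reversed time grid. It follows that
\begin{equation}\label{adj}
\io\psi\,\big(\rho_h^n-\rho(t^n)\big)=\io\rho^0\big(\tilde\rho_h^n-\tilde\rho(t^n)\big).
\end{equation}
The second estimate is thus a consequence of the first with $q=1$.
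\end{proof}

\section{Lower bounds and proofs of Theorems~\ref{T4} and~\ref{T5}}\label{S:low}

In this section $\Omega=(-4,4)^d$, $T=1$ and $f=0$. We write $\grad^\perp=(-\partial_2,\partial_1,0,\dots,0)$.

\subsection{Oscillations below the mesh size}

Let $\mu$ be a probability measure supported in $\overline{B_\kappa}$. Then $\|\one_K-\one_K*\mu\|_{L^1}\le\kappa|\partial K|$. On a quasi-uniform mesh $\sum_K|\partial K|\lesssim1/h$, and so, for even $\mu$ and for $\phi$ supported in $\Omega$,
\begin{equation}\label{avg}
\|\phi_h\|_{L^1}\lesssim\|\phi*\mu\|_{L^1}+\frac\kappa h\|\phi\|_{L^\infty}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}(i) and (ii)]
We use the following result of Alberti, Crippa and Mazzucato, see \cite{ACM1} and \cite[Section 2]{ACM2}. There are a smooth divergence-free field $w$, Lipschitz uniformly in $t\ge0$, and a smooth nonzero solution $\theta$ of the associated continuity equation, both supported in $B_1$, such that $\theta$ has zero mean and $\|\theta(t)\|_{\dot H^{-1}}\lesssim e^{-ct}$ for some $c>0$. After a rotation, the Fourier transform of $\theta(0)$ does not vanish identically on the first axis. Then $\int\phi(y_1)\theta(0,y)\,dy>0$ for a suitable shifted cosine $\phi$.

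Let $\ell:=|\log h|^{-p/d}$ and $L:=(3/c)|\log h|$. For $0\le t\le1$ put
\[
w_\ell(t,x):=L\ell\,w(Lt,x/\ell),\qquad\theta_\ell(t,x):=\theta(Lt,x/\ell).
\]
Then $\|w_\ell(t)\|_{W^{1,p}}\lesssim L\ell^{d/p}\lesssim1$ and $\|\theta_\ell(1)\|_{\dot H^{-1}}\lesssim h^3$. With a smooth mollifier of width $\kappa=h^2$, estimate \eqref{avg} gives $\|\theta_\ell(1)_h\|_{L^1}\lesssim h$.

For (ii), take $u=w_\ell$ and $\rho^0=\theta_\ell(0)$. Since $\rho_h^N$ is piecewise constant,
\[
2\|\rho(1)-\rho_h^N\|_{L^1}\ge\|\theta_\ell(1)-\theta_\ell(1)_h\|_{L^1}\ge\ell^d\|\theta(0)\|_{L^1}-Ch\gtrsim|\log h|^{-p}.
\]

For (i), take $\rho^0:=\ell^{-d/q}\theta_\ell(1)$, which is bounded in $L^q$. Whatever the velocity, Lemma~\ref{L:stab} gives $\|\rho_h^N\|_{L^1}\lesssim h\ell^{-d}$. For $t<1/2$ we undo the mixing with $u(t)=-2w_\ell(1-2t)$, so that $\rho(1/2)=\ell^{-d/q}\theta_\ell(0)$.

For $t>1/2$ we stretch. Let $\tilde w\in C_c^\infty(B_2)$ be divergence-free and equal to $(x_1,-x_2,0,\dots,0)$ on $B_1$. Define $a(t)$ by requiring that $a^{d/p}$ be affine, with $a(1/2)=\ell$ and $a(1)=1$. Set $u(t,x):=\dot a\,\tilde w(x/a)$. Then $\|u(t)\|_{W^{1,p}}\lesssim\dot a\,a^{d/p-1}\lesssim1$. A point $x\in B_\ell$ moves along $(x_1a/\ell,\,x_2\ell/a,\,x_3,\dots,x_d)$, which stays in $B_a$. Therefore
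\[
\io\phi(x_1)\rho(1,x)\,dx=\ell^{d/q'}\int\phi(y_1)\theta(0,y)\,dy\gtrsim|\log h|^{-\alpha}.
\]
The discrete solution is negligible in comparison, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(i)]
Let $A:=\{0\le x_2<1/2\}\subset\R^2/\mathbf Z^2$. Bou-Rabee and Cooperman \cite[Theorem 1.2]{BC} prove the following. For every $M\ge1$ there is a smooth divergence-free field $b$ on the torus with $\|\grad b\|_{L^1(L^1)}\lesssim M$ whose time-one map $\Psi$ has this property: the average of $\vartheta:=2\,\one_{\Psi(A)}-1$ over every disc of radius $M^{-M}$ is at most $2M^{-M}$ in modulus.

We choose $M$ by $M^{-M}=h^2$. Passing to a moving frame only translates $\vartheta$, so we may assume that $b(t)$ has zero mean. Then $b=\grad^\perp\psi$ with $\psi$ periodic and $\|\psi\|_{L^1(W^{2,1})}\lesssim M$. We regard $\psi$ and $\vartheta$ as functions on $\R^d$ that depend on $(x_1,x_2)$ only.

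Let $\chi\in C_c^\infty((-3,3)^d)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-2,2]^d$. Put $\ell:=M^{-1/d}$ and $a:=\ell/\lceil C_1M\rceil$, with a large constant $C_1$. Define
\[
u(t,x):=-a^2\grad^\perp\big(\chi(x/\ell)\psi(1-t,x/a)\big),\qquad\rho^0(x):=\chi(x/\ell)\vartheta(x/a).
\]
Then $\|u\|_{L^1(W^{1,1})}\lesssim M\ell^d=1$. We apply \eqref{avg} with the uniform measure on a disc of radius $ah^2$ in the $(x_1,x_2)$-plane. This gives $\|\rho_h^N\|_{L^1}\le\|\rho^0_h\|_{L^1}\lesssim h$.

The trajectories of $b$ have mean length $\|b\|_{L^1(L^1)}\lesssim M$. So only a fraction $\mathcal O(1/C_1)$ of them is longer than $\ell/a$. If $x\in[-\ell,\ell]^d$ and the trajectory issuing from $x/a$ is shorter than that, then the cutoff is never felt, and $\rho(1,x)=\operatorname{sign}\sin(2\pi x_2/a)$. Hence, for large $C_1$, the function $\zeta:=\chi(3x/\ell)\sin(2\pi x_2/a)$ satisfies
\[
\io\zeta(\rho(1)-\rho_h^N)\gtrsim\ell^d=1/M .
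\]
We have $\Lip(\zeta)\lesssim1/a$, $a\sim M^{-1-1/d}$ and $2|\log h|=M\log M$. Thus \eqref{test} gives
\[
D_{\sqrt h}(\rho(1),\rho_h^N)\gtrsim\frac{|\log h|}M\sim\log|\log h| .\qedhere
\]
\end{proof}

\subsection{Numerical diffusion}

From now on $V\in C_c^\infty(\Omega)$ is a fixed divergence-free field that equals $e_1$ on $[-3,3]^d$. The time steps are uniform. The meshes are obtained from the Cartesian mesh of side $\eta$, with $1/\eta$ an integer, by merging some cubes into boxes of two or three cubes. They are quasi-uniform with fixed $C_0$, and $h\sim\eta$.

Suppose that $u=V$ and that each cell lies in one layer $\{i\eta<x_1<(i+1)\eta\}$. Let $\mu:=\delta/\eta$. Inside $[-3,3]^d$, the walk of Section~\ref{S:prop} takes a spatial edge with probability $\mu/(1+\mu)$, whatever the cell. It then enters the next layer and chooses a cell with probability proportional to the area of the common face. Up to the exit from the cube, the number $Z$ of layers crossed is therefore a sum of $N$ independent geometric variables of mean $\mu$, and it is independent of the sequence of cells. Since $\eta Z$ has mean $1$ and variance $\eta+\delta$,
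\begin{equation}\label{layers}
\Prob(|\eta Z-1|>1/2)\le4(\eta+\delta).
\end{equation}
Outside this event, the walks considered below do not leave the cube.

\begin{proof}[Proof of Theorem~\ref{T4}(iii)]
Take $u=V$ on the Cartesian mesh. With $\omega:=(\eta+\delta)^{-1/2}$, let
\[
\rho^0:=\one_{[-1,1]^d}\cos(\omega x_1),\qquad\zeta:=\cos(\omega(x_1-1)).
\]
As $\eta,\delta\to0$, we have $\io\zeta\rho(1)=2^{d-1}+o(1)$. By \eqref{rep}, \eqref{layers} and $\omega\eta\to0$,
\[
\io\zeta\rho_h^N=2^{d-1}\,\E\cos(\omega(\eta Z-1))+o(1).
\]
Moreover,
\[
|\E e^{i\omega\eta Z}|^2=\big(1+2\mu(1+\mu)(1-\cos\omega\eta)\big)^{-N}=\big(1+\delta+o(\delta)\big)^{-1/\delta}\longrightarrow e^{-1}.
\]
Thus $\io\zeta(\rho(1)-\rho_h^N)\gtrsim1$, and \eqref{test} with $a=1/\omega$ gives the claim.
\end{proof}

\subsection{Meshes with superdiffusive drift}

We finally prove Theorem~\ref{T5}(ii). The idea is to let the region accessible to the walk double in width $k\sim|\log h|$ times, and to convert each doubling into a displacement in a fixed direction.

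Let $k$ be large and $\ell:=32^k$. Lengths and times are measured in units of $\eta$ during the construction. We shall find a Markov chain, a coordinate $\xi$ of its position and a stopping time $\Theta$ such that
\begin{equation}\label{goal}
|\xi_\Theta-\xi_0|\le2k\ell,\qquad\E(\xi_\Theta-\xi_0)\ge\frac{k\ell}{20},\qquad\E\Theta\lesssim k\ell^2 .
\end{equation}
Lemma~\ref{L:stop} in the appendix then provides a state $z$ and a deterministic time $t_*\le C_2k\ell^2$ such that
\begin{equation}\label{fixed}
\Prob_z\big(|\xi_{t_*}-\xi_0|\ge k\ell/80\big)\ge1/400 .
\end{equation}
The constant $C_2$ is absolute. We set $1/\eta:=\lceil2C_2k\ell^2\rceil$. Then $k\sim|\log h|$ and
\[
a:=\eta k\ell/100\sim\sqrt{h|\log h|}.
\]

The state $z$ will correspond to a cell $K_*$, and $\xi$ to a coordinate $x_i$. Let $P$ be the projection of $K_*$ onto the $x_i$-axis, and let $\rho^0:=\one_{K_*}/|K_*|$. We shall arrange that
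\begin{equation}\label{sep}
\rho(1)\text{ is supported in }\{x_i\in P\},\qquad\int_{\{\dist(x_i,P)\ge a\}}\rho_h^N\ge\frac1{500}.
\end{equation}
This suffices. Indeed, \eqref{test} applied to $\zeta=\min\{1,\dist(x_i,P)/a\}$ gives the bounds on $W_1$ and $D_{\sqrt h}$. The maximum norm bound, for the reversed field and the datum $a\zeta$, follows from \eqref{adj} with $\psi=a\zeta$.

\begin{proof}[Proof of Theorem~\ref{T5}(ii) for $d\ge3$]
\emph{Step 1. A tree.} Consider the rooted tree of depth $k\ell$ in which the vertices at depths $\ell,2\ell,\dots,(k-1)\ell$ have two children and all other vertices of depth less than $k\ell$ have one. Run simple random walk from the root. Let $\Theta$ be the time at which it completes $k$ passages, where a passage leads from one multiple of $\ell$ in depth to an adjacent one.

During a passage, the distance from the initial depth is a reflected simple random walk. So each passage has mean duration $\ell^2$. It increases the depth with probability $2/3$ from a branching vertex and with probability $1$ from the root. Thus $\E\Theta=k\ell^2$, and the depth at time $\Theta$ has mean at least $k\ell/3$.

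\emph{Step 2. Embedding in the plane.} We represent each edge of the tree by a unit square, indexed by $(i,j)\in\mathbf Z^2$. The trunk consists of $(1,0),\dots,(\ell,0)$. Suppose that a branch ends at depth $m\ell$ with the square $(i,j)$. Its two daughter branches start at $(i,j\pm1)$ and run vertically to $(i,j\pm2^{k-m})$. They then run to the right until they have $\ell$ squares each. The branches that end at depth $m\ell$ do so in one column, at heights that differ by at least $2^{k-m+2}$. So all squares are distinct.

The \emph{star} of a vertex is the union of the squares of its edges. It is a rectangle of one, two or three squares. Stars of vertices whose depths have the same parity do not overlap. Let $\xi$ be the horizontal coordinate of the center of the star. It differs from the depth by at most $2^k+2$, so \eqref{goal} holds. We obtain a vertex $z$ and an integer $t_*\le1/(2\eta)$ with \eqref{fixed}.

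\emph{Step 3. The mesh.} Scale the picture by $\eta$ and place it in the $(x_2,x_3)$-plane. For $0\le i\le t_*$, consider the layer $\{i\eta<x_1<(i+1)\eta\}$ and the vertices whose depth has the parity of $i+\operatorname{depth}(z)$. For each such vertex, merge the cubes of this layer that lie over its star. If $d>3$, do so only where $0<x_4,\dots,x_d<\eta$. Let $K_*$ be the cell over the star of $z$ in layer $0$, and take $u=V$.

The cell of a vertex in layer $i<t_*$ has one face of area $\eta^{d-1}$ in common with the cell of each of its neighbors in layer $i+1$. It has no other outflow. So the cells visited from $K_*$ perform simple random walk on the tree for $t_*$ steps. After that the cells are cubes, and the walk moves along a single column. By \eqref{layers} and \eqref{fixed}, the second property in \eqref{sep} holds for the coordinate $x_2$ once $\eta$ and $\delta$ are small. The first holds because $\rho(1)$ is the translate of $\rho^0$ by $e_1$.
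\end{proof}

For the explicit scheme with $u\equiv e_1$ on $\R^d$ and the CFL condition $\delta\le\eta$, the only change is that $Z$ is binomial. Then $\eta Z$ has mean $1$ and variance at most $\eta$, and the same conclusions hold.

\begin{proof}[Proof of Theorem~\ref{T5}(ii) for $d=2$]
\emph{Step 1. A reversible chain.} On a given mesh, a step of the scheme with velocity $\pm V$ has transition matrix $(1-\delta Q_\pm)^{-1}$. Here $Q_\pm$ is the generator with jump rates $|K|^{-1}(\pm\int_{K\edge L}V\cdot\nu_{KL})^+$. We consider the continuous time chain generated by $(Q_++Q_-)/2$. In $[-3,3]^2$, and in units of $\eta$, it jumps from $K$ to $L$ at the rate $c_{KL}/(2|K|)$, where $c_{KL}$ is the length of the common vertical side. We regard the $c_{KL}$ as electrical conductances. For the facts on networks used below, see \cite[Chapter 2]{LP}.

\emph{Step 2. The mesh.} For integers $|j|,|m|\le k$ of the same parity, we call
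\[
\Gamma_{j,m}:=[j\ell-1,j\ell+1]\times[w,4w],\qquad w=2^{k+m},
\]
a \emph{gate}. Tile both of its columns with vertical dominoes, those in the right column shifted by one unit, and fill the ends with unit squares. The cells of the gate then form a path with at most $3w$ links of conductance $1$.

If $|j|,|m|<k$, the gate is joined by $2w$ rows to each of $\Gamma_{j\pm1,m+1}$, and by $w$ rows to each of $\Gamma_{j\pm1,m-1}$. These row segments have length $\ell-2$. For all $j$ and $m$, tile the segments that join $\Gamma_{j,m}$ to $\Gamma_{j+1,m+1}$ with horizontal dominoes. Everything else is tiled with unit squares. A segment of dominoes has resistance $\ell/2$, and a segment of squares has resistance $\ell-1$.

\emph{Step 3. One passage.} Start in a cell of $\Gamma_{j,m}$ with $|j|,|m|<k$, and stop on reaching another gate. Let $\phi$ be the mean change of $j$, as a function of the starting cell. It is harmonic on the gate and on the $6w$ attached segments, with boundary values $\pm1$. Each segment carries a current of at most $4/\ell$. So each link of the gate carries at most $24w/\ell$, and $\phi$ oscillates on the gate by $\mathcal O(w^2/\ell)=\mathcal O(2^{-k})$.

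The segments on the right have total conductance $4w/\ell+w/(\ell-1)$, and those on the left have $2w/\ell+2w/(\ell-1)$. Since the currents leaving the gate sum to zero,
\[
\phi=\frac{5-4}{5+4}+\mathcal O(2^{-k})\ge\frac1{10}\qquad\text{on }\Gamma_{j,m}.
\]

The mean duration of the passage is at most twice the area of the gate and its segments, which is $6w\ell$, times the effective resistance from the starting cell to the other gates. Send the same current through each of the $6w$ segments. By Thomson's principle, that resistance is $\mathcal O(w+\ell/w)$. So the mean duration is $\mathcal O(w^2\ell+\ell^2)=\mathcal O(\ell^2)$.

\emph{Step 4. Conclusion.} Start in $\Gamma_{0,0}$ and let $\Theta$ be the end of the $k$-th passage. Let $\xi$ be the first coordinate of the barycenter of the cell. By Step 3, \eqref{goal} holds with constants independent of $\eta$. We obtain a cell $z=K_*$ and a time $t_*$ with \eqref{fixed}. In the original units this time is $s:=\eta t_*\le1/2$.

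Let $u:=(-1)^nV$ on $I_n$ for $n<2\lfloor s/(2\delta)\rfloor$, and $u:=0$ afterwards. Then $\rho(1)=\rho^0$. As $\delta\to0$, the transition matrix of the scheme satisfies
\[
\big((1-\delta Q_+)^{-1}(1-\delta Q_-)^{-1}\big)^{\lfloor s/(2\delta)\rfloor}\longrightarrow e^{s(Q_++Q_-)/2}.
\]
By \eqref{fixed}, property \eqref{sep} holds for the coordinate $x_1$ and all small $\delta$.
\end{proof}

\appendix
\section{From stopping times to fixed times}

The following is a variant of Ottaviani's maximal inequality.

\begin{lemma}\label{L:stop}
Let $\xi_t$ be a real function of a finite time-homogeneous Markov chain, in discrete or continuous time. Suppose that, for some initial state, some stopping time $\Theta$ and some $A,B>0$,
\[
|\xi_\Theta-\xi_0|\le2A,\qquad\E(\xi_\Theta-\xi_0)\ge A/20,\qquad\E\Theta\le B .
\]
Then there are a state $z$ and a time $t_*\le\lceil160B\rceil$ such that $\Prob_z(|\xi_{t_*}-\xi_0|\ge A/80)\ge1/400$.
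\end{lemma}

\begin{proof}
The first two hypotheses give $\Prob(\xi_\Theta-\xi_0\ge A/40)\ge1/80$. Let $t:=\lceil160B\rceil$, so that $\Prob(\Theta>t)\le1/160$. With probability at least $1/160$, we then have both $\Theta\le t$ and $\xi_\Theta-\xi_0\ge A/40$. On this event, one of $|\xi_t-\xi_0|$ and $|\xi_t-\xi_\Theta|$ is at least $A/80$. By the strong Markov property,
\[
\frac1{160}\le2\sup_z\sup_{s\le t}\Prob_z\big(|\xi_s-\xi_0|\ge A/80\big).\qedhere
\]
\end{proof}

\end{document}
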